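\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PV}{\mathrm{P.V.}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Large harmonic functions by defining functions]{A short construction of large harmonic functions for fully nonlinear fractional operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of D\'avila, Quaas and Topp: for a Bellman--Isaacs operator $\I$ built from $2s$-stable kernels, a bounded $C^2$ domain $\Omega$ and $h\in C(\partial\Omega)$, exactly one solution of $\I u=0$ in $\Omega$ vanishes outside $\Omega$ and satisfies $\mathrm{dist}(\cdot,\partial\Omega)^{1-s}u\to h$ at the boundary. The boundary datum is absorbed into a defining function of the domain, and all barriers then come from one estimate on level sets. The original statement also asserts interior $C^{1,\alpha}$ regularity. We prove this for $s>1/3$, and show that for $s\le 1/3$ it is false without a further assumption on the kernels.
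\end{abstract}

\maketitle

\section{Introduction.}

Let $\Omega\subset\R^N$ be a bounded domain of class $C^2$, let $d(x)=\mathrm{dist}(x,\Omega^c)$, and fix $s\in(0,1)$. A function can be $s$-harmonic in $\Omega$ and vanish outside $\Omega$ without being zero, as $(1-|x|^2)^{s-1}$ shows in the unit ball. Such functions are called large, and they are parametrized by the boundary values of $d^{1-s}u$. The linear theory is due to Abatangelo~\cite{Ab}, who used Green and Martin kernels, and to Grubb~\cite{Gr}, who used pseudodifferential methods. This note is about its fully nonlinear version, due to D\'avila, Quaas and Topp~\cite{DQT}.

Our assumptions are those of~\cite{DQT}. Given $0<\lambda\le\Lambda$, let $\K$ be the class of kernels
\[
K(z)=\frac{a(z/|z|)}{|z|^{N+2s}},\qquad a:S^{N-1}\to[\lambda,\Lambda]\ \text{ even and measurable}.
\]
For $K\in\K$, and for an arbitrary family $\{K_{ij}\}\subset\K$ with densities $a_{ij}$, put
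\begin{equation}\label{op}
L_Ku(x)=\PV\int_{\R^N}[u(x+z)-u(x)]K(z)\,dz,\qquad \I u=\inf_i\sup_jL_{K_{ij}}u.
\end{equation}

\begin{teo}\label{teo1}
Let $s\in(0,1)$, let $\Omega$ be a bounded $C^2$ domain and let $\I$ be as in~\eqref{op}. For each $h\in C(\partial\Omega)$ the problem
\begin{equation}\label{eq}
\left\{\begin{array}{rll}
\I u&=0&\text{in }\Omega,\\
u&=0&\text{in }\bar\Omega^c,\\
\lim\limits_{\Omega\ni x\to x_0}d(x)^{1-s}u(x)&=h(x_0)&\text{for }x_0\in\partial\Omega
\end{array}\right.
\end{equation}
has exactly one viscosity solution $u$. It has the following properties.
\begin{itemize}
\item[(a)] There is a modulus of continuity $\tilde m$, depending only on $s,\lambda,\Lambda,\Omega,h$, such that for $x_0\in\partial\Omega$ and $x\in\Omega$ close to $x_0$,
\[
|d(x)^{1-s}u(x)-h(x_0)|\le\tilde m(|x-x_0|).
\]
\item[(b)] If $s>1/3$, or if the $a_{ij}$ are uniformly Lipschitz, then $u\in C^{1,\alpha}_{loc}(\Omega)$ for some $\alpha>0$. In all cases $u\in C^\beta_{loc}(\Omega)$ for every $\beta<\min\{1,3s\}$.
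\end{itemize}
\end{teo}

This is Theorem~1.1 of~\cite{DQT} with one difference. There, $C^{1,\alpha}$ regularity is asserted for all $s$ and all kernels in $\K$, with a reference to Caffarelli and Silvestre~\cite{CS1}. The $C^{1,\alpha}$ estimate of~\cite{CS1} needs some regularity of the kernels, and that of Kriventsov~\cite{Kr} for rough kernels needs $s>1/2$. Theorem~\ref{teo2} below shows that the assertion fails in the case we have left out.

The proof in~\cite{DQT} starts from an expansion of $L_Kd^\tau$ near $\partial\Omega$, quoted from~\cite[Proposition~3.1]{DQT2}; see also~\cite{CFQ}. Its main lemma expands $L_K(|x-x_0|^\alpha d^\tau)$ by a product rule, and estimates the resulting bilinear term region by region in boundary coordinates. Barriers attached to the boundary points are then corrected with the solution of an auxiliary Dirichlet problem, and $u$ is obtained from their envelopes by exhausting $\Omega$. Later, Ros-Oton and Weidner~\cite{RW} treated linear operators. They built barriers of size $d^{s-1}$ in $C^{1,\gamma}$ domains and, for smoother kernels and data, reduced~\eqref{eq} to a homogeneous problem by subtracting $hd^{s-1}$. Del Pezzo and Quaas~\cite{DPQ} study the fractional $p$-Laplacian, also through expansions for functions of $d$ and for their products with slowly varying coefficients.

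Two observations shorten the argument. The first is that no product estimate is needed. If $\rho$ is a defining function of $\Omega$ and $g>0$ is smooth, then
\[
g\,\rho_+^{s-1}=\big(g^{1/(s-1)}\rho\big)_+^{s-1},
\]
and $g^{1/(s-1)}\rho$ is again a defining function. The second is that a negative power of $\rho$ is a superposition of indicator functions of the layers $\{0<\rho<t\}$. Comparing it with the same power of the affine approximation of $\rho$ therefore only requires the volume of a slab. As a result, existence, uniqueness and~(a) are proved here without quoting any result on nonlocal equations.

The remaining ideas are known. The plan of using barriers and Perron's method, with correctors $d^\tau$ and $\chi_\Omega$, is that of~\cite{DQT}. Comparison with the affine approximation was used for positive powers by Ros-Oton and Serra~\cite[Section~2]{RS}. Section~\ref{secperron} consists of standard viscosity arguments~\cite{Is,BI,CS1}, written out because our functions are unbounded. For~(b) we iterate the H\"older estimate of~\cite{CS1} on increments, as in~\cite{CC,CS1}.

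Our second result shows that the threshold $1/3$ is exact.

\begin{teo}\label{teo2}
Let $0<s\le1/3$, let $\Omega$ be the unit disc in $\R^2$, and let $\I=L_K$, where $K$ has the density
\begin{equation}\label{density}
a(e^{i\varphi})=1+\sum_{j\ge2}j^{-2}\cos(2^j\varphi).
\end{equation}
There is $h\in C(\partial\Omega)$ such that the solution of~\eqref{eq} is not $C^\beta$ near the origin for any $\beta>3s$. In particular, it is not $C^{1,\alpha}$ for any $\alpha>0$.
\end{teo}

The exponent $3s$ is one less than the exponent $1+3s$ obtained by Ros-Oton and Valdinoci~\cite{RV} for bounded solutions of linear Dirichlet problems with such kernels. Theorem~\ref{teo2} is not used in the proof of Theorem~\ref{teo1}.

Section~\ref{secbasic} fixes the notation, Section~\ref{secperron} reduces existence and uniqueness to the construction of barriers, and Section~\ref{secbar} constructs them. The two theorems are proved in Sections~\ref{secproof1} and~\ref{secproof2}.

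\section{Notation and notion of solution.}\label{secbasic}

We set $t_+^\tau=t^\tau$ for $t>0$ and $t_+^\tau=0$ for $t\le0$. Thus
\begin{equation}\label{cake}
b_+^\tau=|\tau|\int_0^\infty\chi_{\{0<b<t\}}\,t^{\tau-1}\,dt\qquad(b\in\R,\ \tau<0).
\end{equation}
Constants $c,C>0$ never depend on the choice of $K\in\K$. Let $\Omega_t=\{0<d<t\}$. Since $\Omega$ is bounded and finitely many Lipschitz graphs cover $\partial\Omega$,
\begin{equation}\label{tube}
|\Omega_t\cap B_r(x)|\le Cr^{N-1}\min\{t,r\}\qquad(x\in\R^N,\ t,r>0).
\end{equation}
Summing over dyadic annuli shows that, for $f\ge0$ and $q<2s$,
\begin{equation}\label{tail}
\int_{B_r(x)}f\le Mr^{N+q}\ \text{ for all }r>0\quad\Longrightarrow\quad
\int_{B_R(x)^c}\frac{f(y)\,dy}{|y-x|^{N+2s}}\le CMR^{q-2s}.
\end{equation}

Let $L^1_\omega$ be the space of functions integrable against $(1+|y|)^{-N-2s}$ on $\R^N$. Translations are continuous in this space. Hence, if $\psi\in L^1_\omega$ is $C^2$ near $x_0$, the functions $L_K\psi$ are equicontinuous near $x_0$, and $\I\psi$ is continuous there. We say that such a $\psi$ \emph{touches $u$ from above at $x_0$} if $\psi\ge u$ in $\R^N$ and $\psi(x_0)=u(x_0)$. The contact is \emph{strict} if $|\psi-u|\ge\eta\min\{|x-x_0|^2,1\}$ for some $\eta>0$. Touching from below is defined in the same way.

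\begin{defi}
Let $u\in L^1_\omega$ be locally bounded and upper semicontinuous in an open set $G$. We write $\I u\ge0$ in $G$ if $\I\psi(x_0)\ge0$ whenever $\psi$ touches $u$ from above at a point $x_0\in G$. We call $u$ a \emph{subsolution} of~\eqref{eq} if $\I u\ge0$ in $\Omega$, $u=0$ in $\Omega^c$, and
\[
\limsup_{\Omega\ni x\to x_0}d(x)^{1-s}u(x)\le h(x_0)\qquad\text{for all }x_0\in\partial\Omega.
\]
The inequality $\I u\le0$ and \emph{supersolutions} are defined symmetrically. A \emph{solution} is both a subsolution and a supersolution.
\end{defi}

These are the solutions of~\cite{DQT}. Indeed, values on the null set $\partial\Omega$ play no role, and replacing $\psi\ge u$ by $u$ outside a small ball, as is done there, can only lower $\I\psi(x_0)$. It suffices to test with strict contacts, since we may add $\eta\min\{|x-x_0|^2,1\}$ to $\psi$ and let $\eta\to0$. For functions in $C^2(G)\cap L^1_\omega$, the viscosity and pointwise inequalities agree.

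We write $\M^+=\sup_{i,j}L_{K_{ij}}$, which is also an operator of the form~\eqref{op}.

\section{Comparison and Perron's method.}\label{secperron}

\begin{lema}\label{diff}
If $\I u\ge0$ and $\I v\le0$ in $G$, then $\M^+(u-v)\ge0$ in $G$.
\end{lema}

\begin{proof}
Let $\psi$ touch $u-v$ strictly from above at $x_0$, and let it be $C^2$ near $B=\bar B_{2r}(x_0)\subset G$. Let $(x_k,y_k)$ maximize
\[
u(x)-v(y)-\psi(x)-k|x-y|^2\quad\text{over }B\times B,
\]
and put $g_k(z)=u(x_k+z)-v(y_k+z)$. The maximum is nonnegative, so semicontinuity and strictness give $x_k,y_k\to x_0$ and $g_k(0)\to\psi(x_0)$.

Fix a large $k$. Freezing one variable at a time, we get $C^2$ functions that locally touch $u$ from above at $x_k$ and $v$ from below at $y_k$. Test with these functions in balls of radius $\epsilon$, extended by $u$ and $v$ outside. The balls contribute $O(\epsilon^{2-2s})$, uniformly in $i,j$. Subtracting the two inequalities gives
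\[
0\le\sup_{i,j}\int_{|z|>\epsilon}[g_k(z)-g_k(0)]K_{ij}(z)\,dz+O(\epsilon^{2-2s}).
\]
By maximality, $g_k(z)-g_k(0)\le\psi(x_k+z)-\psi(x_k)$ for $|z|<r$. Letting $\epsilon\to0$,
\[
0\le\sup_{i,j}\Big\{\PV\int_{B_r}[\psi(x_k+z)-\psi(x_k)]K_{ij}\,dz+\int_{B_r^c}[g_k(z)-g_k(0)]K_{ij}\,dz\Big\}.
\]
As $k\to\infty$, $g_k$ converges in $L^1_\omega$ to $(u-v)(x_0+\cdot)\le\psi(x_0+\cdot)$. Hence $\M^+\psi(x_0)\ge0$.
\end{proof}

In Section~\ref{secbar}, which is independent of this one, we find $W\in C^2(\Omega)\cap L^1(\R^N)$, vanishing in $\Omega^c$, such that
\begin{equation}\label{W}
W>0\ \text{ and }\ \M^+W<0\ \text{ in }\Omega,\qquad d^{1-s}W\to1\ \text{ at }\partial\Omega.
\end{equation}

\begin{prop}\label{comparison}
If $u$ is a subsolution and $v$ a supersolution of~\eqref{eq}, then $u\le v$.
\end{prop}

\begin{proof}
The function $(u-v)/W$ is upper semicontinuous in $\Omega$, and its upper limit at $\partial\Omega$ is at most $0$. If it is positive somewhere, it attains a maximum $t>0$ at some $x_0\in\Omega$. Then $tW$ touches $u-v$ from above at $x_0$, and Lemma~\ref{diff} contradicts~\eqref{W}.
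\end{proof}

\begin{prop}\label{perron}
Suppose that for every $\epsilon>0$ problem~\eqref{eq} has a subsolution $U_\epsilon$ and a supersolution $V_\epsilon$, both continuous in $\Omega$, with $d^{1-s}(V_\epsilon-U_\epsilon)\to2\epsilon$ at $\partial\Omega$. Then~\eqref{eq} has a unique solution $u$, and $U_\epsilon\le u\le V_\epsilon$.
\end{prop}

\begin{proof}
Let $u$ be the upper semicontinuous envelope in $\Omega$ of the supremum of all subsolutions, and let $u_*$ be the lower semicontinuous envelope of $u$ in $\Omega$. Extend both by zero. By comparison, $U_\epsilon\le u_*\le u\le V_\epsilon$ for all $\epsilon$. So $u$ and $u_*$ lie in $L^1_\omega$ and satisfy the boundary condition.

Let $\psi$ touch $u$ strictly from above at $x_0\in\Omega$. Take subsolutions $v_k$ and points $y_k\to x_0$ with $v_k(y_k)\to u(x_0)$. Since $v_k\le u$ and the contact is strict, for large $k$ the function $v_k-\psi$ attains its maximum over $\R^N$ at a point $x_k$, and $x_k\to x_0$. Thus $\I\psi(x_0)=\lim\I\psi(x_k)\ge0$, and $u$ is a subsolution.

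Let $\psi$ touch $u_*$ strictly from below at $x_0\in\Omega$, and suppose $\I\psi(x_0)>0$. Then $\psi$ is $C^2$ and $\I\psi>0$ in a ball $B\subset\subset\Omega$ centered at $x_0$, while $\psi+\eta\le u$ outside $B$ for some $\eta>0$. The function $\max\{u,\psi+\eta\}$ is a subsolution, because a function touching it from above either touches $u$, or touches $\psi+\eta$ at a point of $B$. Hence $u\ge\psi+\eta$, which contradicts $u_*(x_0)=\psi(x_0)$. So $u_*$ is a supersolution.

Proposition~\ref{comparison} now gives $u=u_*$, and also uniqueness.
\end{proof}

\section{Barriers.}\label{secbar}

We begin with a well-known computation on the line. The substitution $t\mapsto1/t$ in its proof is classical; see the account in~\cite{DPQ}. For $-1<\tau<0$ let
\[
c(\tau)=\PV\int_\R\frac{t_+^\tau-1}{|t-1|^{1+2s}}\,dt.
\]

\begin{lema}\label{line}
We have $c(s-1)=0$, and $c(\tau)<0$ for $s-1<\tau<0$.
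\end{lema}

\begin{proof}
Integrating over $t<0$ directly and substituting $t\mapsto1/t$ on $(1,\infty)$, we find
\[
c(\tau)=-\frac1{2s}+\int_0^1\frac{(t^\tau-1)(1-t^{2s-1-\tau})}{(1-t)^{1+2s}}\,dt.
\]
(The cutoffs $1-\epsilon$ and $1/(1+\epsilon)$ differ by $O(\epsilon^2)$, which costs only $O(\epsilon^{2-2s})$.) For $\tau=s-1$ the integrand is the derivative of $-\frac1{2s}(1-t^s)^2(1-t)^{-2s}$, so $c(s-1)=0$. For $s-1<\tau<0$ the integrand is strictly smaller, because $0<t^\tau-1<t^{s-1}-1$ and $1-t^{2s-1-\tau}<1-t^s$.
\end{proof}

A \emph{defining function} is a function $\rho\in C^2(\R^N)$ with bounded second derivatives such that $\Omega=\{\rho>0\}$ and $D\rho\ne0$ on $\partial\Omega$. It is comparable to $d$ in $\Omega$. For $K\in\K$ put
\[
A_K(\xi)=\frac12\int_{S^{N-1}}|\xi\cdot\theta|^{2s}a(\theta)\,d\theta,
\]
which is comparable to $|\xi|^{2s}$. The next lemma is the only estimate that the barriers need.

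\begin{lema}\label{key}
Let $\rho$ be a defining function and let $-1<\tau<\min\{0,s-\frac12\}$. Then, for all $K\in\K$,
\[
\big|L_K\rho_+^\tau-c(\tau)A_K(D\rho)\rho^{\tau-2s}\big|\le Cd^{2\tau+1-2s}\quad\text{in }\Omega.
\]
In particular, $|L_K\rho_+^{s-1}|\le C/d$.
\end{lema}

\begin{proof}
The left side is bounded on compact subsets of $\Omega$, so we fix $x\in\Omega$ with $R=d(x)$ small. Then $|D\rho(x)|\ge c$. Let $\ell(y)=\rho(x)+D\rho(x)\cdot(y-x)$, so that $|\rho(y)-\ell(y)|\le C|y-x|^2$ for all $y$. Polar coordinates, and scaling on each line through $x$, give
\[
L_K\ell_+^\tau(x)=c(\tau)A_K(D\rho(x))\rho(x)^{\tau-2s}.
\]
It remains to bound $\int f(y)|y-x|^{-N-2s}dy$, where $f=|\rho_+^\tau-\ell_+^\tau|$.

In $B_{R/2}(x)$ both $\rho$ and $\ell$ are comparable to $R$, so $f(y)\le CR^{\tau-1}|y-x|^2$. This ball contributes at most $CR^{\tau+1-2s}\le CR^{2\tau+1-2s}$.

For $r,t>0$, let $E$ be the set of points of $B_r(x)$ that lie in exactly one of the layers $\{0<\rho<t\}$ and $\{0<\ell<t\}$. The first layer lies in $\Omega_{Ct}$ and the second is a slab, so $|E|\le Cr^{N-1}t$ by~\eqref{tube}. At each point of $E$, either $0$ or $t$ lies between $\rho$ and $\ell$. So $E$ is covered by the slabs $\{|\ell|\le Cr^2\}$ and $\{|\ell-t|\le Cr^2\}$, and $|E|\le Cr^{N-1}r^2$. By~\eqref{cake},
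\[
\int_{B_r(x)}f\le Cr^{N-1}\int_0^\infty\min\{t,r^2\}\,t^{\tau-1}\,dt=Cr^{N+2\tau+1}.
\]
As $2\tau+1<2s$, \eqref{tail} bounds the contribution of $B_{R/2}(x)^c$ by $CR^{2\tau+1-2s}$.
\end{proof}

From now on, $\rho$ is a fixed defining function with $\rho=d$ in $\Omega_\delta$ for some $\delta\in(0,1)$. One is obtained by smoothly truncating the signed distance, which is $C^2$ near $\partial\Omega$ \cite[Lemma~14.16]{GT}. Put $\sigma=s(1-s)$.

\begin{prop}\label{barriers}
\emph{(i)} For each $g\in C^2_c(\R^N)$ there is $C_g>0$ such that $|L_K(g\rho_+^{s-1})|\le C_g/d$ in $\Omega$ for all $K\in\K$.

\emph{(ii)} There is $w\in C^2(\Omega)$, vanishing in $\Omega^c$, such that $0<w\le Cd^{s-1+\sigma}$ and $L_Kw\le-1/d$ in $\Omega$ for all $K\in\K$.
\end{prop}

\begin{proof}
(i) For $M>\|g\|_\infty$, the function $\tilde\rho=(g+M)^{1/(s-1)}\rho$ is a defining function, and
\[
g\rho_+^{s-1}=\tilde\rho_+^{\,s-1}-M\rho_+^{s-1}.
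\]
Apply Lemma~\ref{key} to both terms.

(ii) Lemma~\ref{key} applies to $\tau=s-1+\sigma=-(1-s)^2$, and its error term is $o(d^{\tau-2s})$ because $\tau>-1$. Since $c(\tau)<0$ and $\tau-2s=-1-s^2$, we get $L_K\rho_+^\tau\le C-c/d$ in $\Omega$. Also $L_K\chi_\Omega(x)=-\int_{\Omega^c}K(y-x)\,dy\le-c$ for $x\in\Omega$. Take $w=C_1\rho_+^\tau+C_2\chi_\Omega$, with first $C_1$ and then $C_2$ large.
\end{proof}

In particular, $W=\rho_+^{s-1}+Cw$ satisfies~\eqref{W} when $C$ is large.

\section{Proof of Theorem~\ref{teo1}.}\label{secproof1}

\begin{proof}[Proof of existence, uniqueness and \emph{(a)}]
Given $\epsilon>0$, choose $g\in C_c^2(\R^N)$ with $|g-h|\le\epsilon$ on $\partial\Omega$, and set
\[
U_\epsilon=g\rho_+^{s-1}-C_gw-\epsilon W,\qquad V_\epsilon=g\rho_+^{s-1}+C_gw+\epsilon W.
\]
By Proposition~\ref{barriers}, $L_{K_{ij}}U_\epsilon\ge0\ge L_{K_{ij}}V_\epsilon$ in $\Omega$ for all $i,j$. At the boundary, $d^{1-s}U_\epsilon\to g-\epsilon\le h$ and $d^{1-s}V_\epsilon\to g+\epsilon\ge h$. So Proposition~\ref{perron} gives a unique solution $u$, and $U_\epsilon\le u\le V_\epsilon$.

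If $x\in\Omega$, $x_0\in\partial\Omega$ and $|x-x_0|<\delta$, these bounds and $d(x)\le|x-x_0|$ yield
\[
|d(x)^{1-s}u(x)-h(x_0)|\le2\epsilon+C_\epsilon|x-x_0|^\sigma.
\]
This is (a), with $\tilde m(t)=\inf_{\epsilon>0}(2\epsilon+C_\epsilon t^\sigma)$.
\end{proof}

Comparison with $\pm\|h\|_\infty W$ also gives
\begin{equation}\label{bound}
|u|\le C\|h\|_\infty\,d_+^{s-1}.
\end{equation}

We turn to interior regularity. Write $\delta_zv=v(\cdot+z)-v$, and $C^\beta=C^{1,\beta-1}$ for $1<\beta<2$. We use three standard facts.
\begin{itemize}
\item[(R1)] There is $\alpha_0\in(0,1)$, depending only on $N,s,\lambda,\Lambda$, with the following property. If $v\in L^1(\R^N)\cap C(\bar B_r(x))$ and $\M^+(\pm v)\ge0$ in $B_r(x)$, then for $|z|\le r/2$
\[
|\delta_zv(x)|\le C\Big(\frac{|z|}r\Big)^{\alpha_0}\Big(\sup_{B_r(x)}|v|+r^{2s}\int_{B_r(x)^c}\frac{|v(y)|\,dy}{|y-x|^{N+2s}}\Big).
\]
This is \cite[Theorem~12.1]{CS1}, rescaled and applied to $v\chi_{B_r(x)}$ as in \cite[Section~2]{CS2}.
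\item[(R2)] Let $\beta\in(0,2)\setminus\{1\}$. If $v\in C(B_{3/4})$, $|v|\le M$, and $|\delta_z^2v(y)|\le M|z|^\beta$ whenever $y,y+2z\in B_{3/4}$, then $\|v\|_{C^\beta(\bar B_{1/2})}\le CM$. See \cite[Chapter~V, \S4]{St} and \cite[Lemma~5.6]{CC}.
\item[(R3)] If the $a_{ij}$ are uniformly Lipschitz, there is $\alpha>0$ such that every $v\in L^1(\R^N)\cap C(\bar B_1)$ with $\I v=0$ in $B_1$ belongs to $C^{1,\alpha}(B_{1/2})$. See \cite[Section~2]{CS2}.
\end{itemize}

\begin{proof}[Proof of \emph{(b)}]
For $x\in\Omega$ let $u_x(y)=d(x)^{1-s}u(x+d(x)y)$. The case of Lipschitz densities is (R3) after rescaling, and (R3) is not used again. In general, consider the property
\[
(H_\beta)\qquad\sup_{x\in\Omega}\|u_x\|_{C^\beta(\bar B_{1/2})}<\infty.
\]
By~\eqref{bound}, $(H_0)$ holds. Fix $\mu\in(0,1)$ and put $\kappa=\alpha_0(1-\mu)$. We claim that
\begin{equation}\label{step}
(H_\beta)\text{ with }0\le\beta<\min\{1,3s\mu\}\ \Longrightarrow\ (H_{\beta'})\text{ for all }\beta'\in(0,\beta+\kappa]\setminus\{1\}.
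\end{equation}

Let $\tau=s-1-\beta/3$, so that $-1<\tau<0$. For all $y,z\in\R^N$,
\[
|\delta_zu(y)|\le C|z|^{\beta/3}\big(d_+^\tau(y)+d_+^\tau(y+z)\big).
\]
This follows from $(H_\beta)$ if $2|z|\le\max\{d(y),d(y+z)\}$, and from~\eqref{bound} otherwise. By~\eqref{cake} and~\eqref{tube}, the integral of $|\delta_zu|$ over any ball of radius $r$ is therefore at most $C|z|^{\beta/3}r^{N+\tau}$.

Now fix $x\in\Omega$ and put $R=d(x)$. Let $|z|=tR$, with $t>0$ so small that $2t\le t^\mu\le1/4$, and take $r=t^\mu R$. In $B_{R/4}(x)$, the function $v=\delta_zu$ satisfies $\M^+(\pm v)\ge0$ by Lemma~\ref{diff}, and $|v|\le CR^{s-1}t^\beta$ by $(H_\beta)$. Using~\eqref{tail} outside this ball,
\[
r^{2s}\int_{B_r(x)^c}\frac{|v(y)|\,dy}{|y-x|^{N+2s}}\le CR^{s-1}\big(t^\beta+t^{2s\mu+\beta/3}\big)\le CR^{s-1}t^\beta,
\]
because $\beta<3s\mu$. Hence (R1) gives $|\delta_z^2u(x)|\le CR^{s-1}t^{\beta+\kappa}$. So the functions $u_x$, which are uniformly bounded in $B_{3/4}$, have second differences $O(|z|^{\beta+\kappa})$ there, uniformly in $x$. Now (R2) proves~\eqref{step}.

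Finitely many applications of~\eqref{step}, with $\mu$ close to $1$, give $(H_\beta)$ for any $\beta<\min\{1,3s\}$. If $s>1/3$, take $\mu=1/(3s)$. One more application, with $\beta=1-\kappa/2$, gives $(H_{1+\kappa/2})$.
\end{proof}

\begin{remark}
For $s>1/3$ we also recover the gradient bounds of \cite[Theorem~1.2]{DQT}, by the blow-up argument used there and in~\cite{DPQ}. Let $x\to x_0\in\partial\Omega$, and let $\nu$ be the inner normal at $x_0$. By (a), $u_x(y)\to h(x_0)(1+\nu\cdot y)^{s-1}$ uniformly in $\bar B_{1/2}$. By $(H_{1+\kappa/2})$ the convergence holds in $C^1$, so $d(x)^{2-s}Du(x)\to(s-1)h(x_0)\nu$.
\end{remark}

\section{Proof of Theorem~\ref{teo2}.}\label{secproof2}

We construct explicit solutions with bounded data that oscillate near the origin, and then apply the uniform boundedness principle. We need one formula of Dyda \cite[Theorem~1]{Dy}: for an integer $k\ge0$, the one-dimensional fractional Laplacian of order $2s$ of $(1-t^2)_+^{k+s}$ equals, in $(-1,1)$, an even polynomial of degree at most $2k$.

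\begin{proof}[Proof of Theorem~\ref{teo2}]
The density~\eqref{density} is even, and it takes values in $[1/3,5/3]$ because $\sum_{j\ge2}j^{-2}<2/3$. Write $L=L_K$. Its Fourier symbol is $-cA_K(\xi)$. The classical cosine integral gives
\[
m_l:=\frac{\int_0^{2\pi}|\cos\varphi|^{2s}\cos(2l\varphi)\,d\varphi}{\int_0^{2\pi}|\cos\varphi|^{2s}\,d\varphi}=\prod_{k=1}^l\frac{s+1-k}{s+k}.
\]
For even $l\ge2$ we have $m_l<0$ and $cl^{-1-2s}\le|m_l|\le1$. So on the unit circle $A_K$ is a positive multiple of $1-b$, where
\[
b(\varphi)=\sum_{j\ge2}j^{-2}|m_{2^{j-1}}|\cos(2^j\varphi).
\]

\smallskip\noindent\emph{Step 1: the data.}
Fix $j\ge2$, and put $l=2^{j-1}$ and $n=2l+1$. Let $\Pi$ be the orthogonal projection onto trigonometric polynomials of degree less than $n$. Define
\[
p=\sum_{k\ge0}S^k(\cos n\varphi),\qquad\text{where }Sq=\Pi(bq).
\]
The map $S$ preserves cosine polynomials with odd frequencies and nonnegative coefficients, and it multiplies the sum of the coefficients by at most $2/3$. Hence $p=\sum p_k\cos k\varphi$, summed over odd $k\le n$, with $p_k\ge0$ and $|p|\le3$. The term $S(\cos n\varphi)$ alone gives
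\begin{equation}\label{p1}
p_1\ge\tfrac12j^{-2}|m_l|\ge cj^{-2}l^{-1-2s}.
\end{equation}
Since $p=\cos n\varphi+\Pi(bp)$, we also have
\begin{equation}\label{orth}
\Pi\big((1-b)p\big)=0.
\end{equation}

\smallskip\noindent\emph{Step 2: the solution.}
Extend $p$ to the homogeneous polynomial $P(x)=\sum p_k|x|^{n-k}\,\mathrm{Re}(x_1+ix_2)^k$ of degree $n$, and set
\[
F=(1-|x|^2)_+^{n-1+s},\qquad u_j=\frac{\Gamma(s)}{(-2)^n\Gamma(n+s)}\,P(D)F.
\]
Here $D=(\partial_1,\partial_2)$ and $F\in W^{n,1}(\R^2)$. In $\Omega$ the function $u_j$ is smooth, and $u_j=P(x)(1-|x|^2)^{s-1}+O(d^s)$. So $d^{1-s}u_j\to h_j:=2^{s-1}p$ at $\partial\Omega$. We claim that $Lu_j=0$ in $\Omega$.

As in~\cite{Dy}, we integrate along lines. For $x\in\Omega$ and $|\theta|=1$ we have
\[
1-|x+t\theta|^2=T-(t+x\cdot\theta)^2,\qquad T=1-|x|^2+(x\cdot\theta)^2.
\]
By Dyda's formula and scaling, the direction $\theta$ contributes $a(\theta)T^{n-1}Q\big((x\cdot\theta)^2/T\big)$ to $LF(x)$, where $Q$ is a fixed polynomial of degree at most $n-1$. So in $\Omega$, $LF$ is a polynomial of degree at most $2n-2$. Since $L$ commutes with $P(D)$ on compactly supported distributions, $Lu_j$ is a polynomial of degree at most $n-2$ in $\Omega$.

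Let $\psi\in C_c^\infty(\Omega)$ be radial, and let $\gamma$ be a multi-index with $|\gamma|<n$. By Parseval's formula, $\int(Lu_j)D^\gamma\psi=\int u_j\,LD^\gamma\psi$ is a multiple of
\[
\int_{\R^2}A_K(\xi)P(\xi)\,\xi^\gamma\,\hat F(\xi)\hat\psi(\xi)\,d\xi.
\]
As $\hat F\hat\psi$ is radial, \eqref{orth} shows that the integral over each circle $|\xi|=r$ vanishes. Letting $\psi$ tend to the Dirac mass, we get $D^\gamma Lu_j(0)=0$ for all $|\gamma|<n$. This proves the claim, so $u_j$ solves~\eqref{eq} with datum $h_j$.

\smallskip\noindent\emph{Step 3: oscillation at the origin.}
Let $f(r)=\frac1\pi\int_0^{2\pi}u_j(re^{i\varphi})\cos\varphi\,d\varphi$. The $k$-th term of $P(D)F$ is a radial function times $\cos k\varphi$, so only $p_1\partial_1\Delta^lF$ contributes to $f$. Expanding $F$ in its binomial series, and using that $\Delta r^{2k}=4k^2r^{2k-2}$ and that $l$ is even, we find
\[
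f(r)=p_1\Gamma(s)\sum_{k\ge0}\frac{(-1)^k\,\Gamma(l+2+k)}{k!\,(k+1)!\,\Gamma(l+s-k)}\,r^{2k+1}=:f'(0)\sum_{k\ge0}e_kr^{2k+1}.
\]
By~\eqref{p1}, $f'(0)\ge cp_1l^{2-s}\ge cj^{-2}l^{1-3s}$. Moreover $e_0=1$ and
\[
\frac{e_{k+1}}{e_k}=-\frac{(l+2+k)(l+s-1-k)}{(k+2)(k+1)}.
\]
As $l\ge2$, this gives $e_1\le-l^2/2$ and $|e_k|\le l^{2k}$. At $r_j=1/(4l)=2^{-j-1}$ we obtain
\begin{equation}\label{osc}
2f(r_j)-f(2r_j)\ge2r_jf'(0)\Big(\frac3{32}-\sum_{k\ge2}4^{-k}\Big)=\frac{r_jf'(0)}{48}\ge cj^{-2}r_j^{3s}.
\end{equation}

\smallskip\noindent\emph{Step 4: conclusion.}
Let $u[h]$ be the solution of~\eqref{eq} with datum $h$. Since $\M^+=L$ here, Lemma~\ref{diff} and uniqueness show that $u[h]$ is linear in $h$. By~\eqref{bound},
\[
T_jh=j^3r_j^{-3s}\int_0^{2\pi}\big(2u[h](r_je^{i\varphi})-u[h](2r_je^{i\varphi})-u[h](0)\big)\cos\varphi\,d\varphi
\]
is a bounded linear functional on $C(\partial\Omega)$. By~\eqref{osc}, $T_jh_j\ge cj$, while $\|h_j\|_\infty\le3$. The uniform boundedness principle gives $h\in C(\partial\Omega)$ with $\sup_j|T_jh|=\infty$. If $u[h]$ were $C^\beta$ near the origin for some $\beta\in(3s,2)$, the integrand would be $O(r_j^\beta)$ and $T_jh$ would tend to zero, a contradiction.
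\end{proof}

\end{document}
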